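\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{thmstar}{Theorem}
\renewcommand{\thethmstar}{\Alph{thmstar}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\BS}{\mathrm{BS}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ol}{\overline}
\newcommand{\acts}{\curvearrowright}

\begin{document}
\begin{center}
\textbf{\LARGE Baumslag-Solitar groups, permutation groups and a short proof of orbit equivalence rigidity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
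\end{center}

\begin{abstract}
\noindent
Houdayer and Raum proved that a stable orbit equivalence between free pmp actions of products of non-amenable Baumslag-Solitar groups, aperiodic on the canonical abelian subgroups, determines the number of factors and their parameters. We give a short, self-contained proof of this theorem. From the associated coupling we extract a bijection between two products of trees which conjugates the closures of the two groups. The parameters are then read off from orbit sizes and the defining relation.
\end{abstract}

\section*{Introduction and statement of main results}

A basic question of \emph{measured group theory} \cite{Gr93} is how much of a countable group can be recovered from the orbits of a probability measure preserving (pmp) action. We consider it for direct products of the \emph{Baumslag-Solitar groups} \cite{BS62}
\[
\BS(m,n)=\langle a,t\mid ta^mt^{-1}=a^n\rangle .
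\]
Up to isomorphism, the non-amenable ones are those with $2\leq |m|\leq n$.

Without a hypothesis on the actions, little can be recovered: Gaboriau, Poulin, Tserunyan, Tucker-Drob and Wr\'obel \cite{GPTTW26} showed that all groups $\BS(m,n)$ with $2\leq|m|<n$ are measure equivalent. Call an action \emph{aperiodic} if its restriction to each finite index subgroup is ergodic. Kida \cite[Theorem 1.4]{Ki11a} proved that, among groups with $m\nmid n$, the parameters are determined by the orbits as soon as $\langle a\rangle$ acts aperiodically. Houdayer and Raum \cite{HR13} removed the arithmetic restriction and treated direct products. For a single factor, Meesschaert \cite{Me15} extended their result to crossed product von Neumann algebras. The purpose of this note is to give a simpler proof of the full theorem of Houdayer and Raum.

The following notation is fixed throughout. Let $k,l\geq1$.
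\begin{itemize}
\item For $1\leq i\leq k$, let $2\leq|m_i|\leq n_i$ and $\Gamma_i=\BS(m_i,n_i)$, with generators $a_i,t_i$. Put $\Gamma=\prod_i\Gamma_i$ and $A=\prod_i\langle a_i\rangle$.
\item For $1\leq j\leq l$, let $2\leq|p_j|\leq q_j$ and $\Lambda_j=\BS(p_j,q_j)$, with generators $b_j,u_j$. Put $\Lambda=\prod_j\Lambda_j$ and $B=\prod_j\langle b_j\rangle$.
\end{itemize}

\begin{thmstar}[{\cite[Theorem A]{HR13}}]\label{thm:A}
Let $\Gamma\acts(X,\mu)$ and $\Lambda\acts(Y,\eta)$ be free ergodic pmp actions whose restrictions to $A$ and $B$ are aperiodic. If they are stably orbit equivalent, then $k=l$ and some $\sigma\in\Sym(k)$ satisfies, for all $i$,
\begin{itemize}
\item $|m_i|=n_i=|p_{\sigma(i)}|=q_{\sigma(i)}$ when $|m_i|=n_i$, and
\item $(m_i,n_i)=(p_{\sigma(i)},q_{\sigma(i)})$ when $|m_i|\neq n_i$.
\end{itemize}
\end{thmstar}

Put $P=\Gamma/A$ and $Q=\Lambda/B$. The closures $\ol\Gamma\leq\Sym(P)$ and $\ol\Lambda\leq\Sym(Q)$ of the images of $\Gamma$ and $\Lambda$ are their \emph{relative profinite completions} \cite{Sc80}. Houdayer and Raum classified them as topological groups, using the scale function computed by Elder and Willis \cite{EW13}. We only need to classify them as permutation groups.

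\begin{thmstar}\label{thm:B}
If some bijection $f:P\to Q$ satisfies $f\ol\Gamma f^{-1}=\ol\Lambda$, then the conclusion of Theorem~\ref{thm:A} holds.
\end{thmstar}

Theorem~\ref{thm:B} is proved in Section~\ref{sec:perm} by counting orbits. It implies the topological classification as well (Corollary~\ref{cor:top}). The idea of passing through the completions, and that of using the smallest non-trivial orbit size to detect $|m_i|$ and to separate the factors, are due to \cite{HR13}. Our argument needs no scale function, no HNN decomposition of the completion and no induction on the number of factors.

The proof of Theorem~\ref{thm:A} takes place on the coupling $\Omega$ of the two actions. In Section~\ref{sec:conj} we show that an $A$-invariant, $\Lambda$-equivariant map $\Omega\to Q$, together with its counterpart $\Omega\to P$, yields a bijection $f$ as in Theorem~\ref{thm:B}. This takes two applications of aperiodicity, and it replaces the theory of ergodic index cocycles in \cite[Section 3]{HR13}. Mapping a coupling equivariantly to a space of isomorphisms is a standard device; see \cite{Fu99a,Ki11b}. In Section~\ref{sec:rig} we construct the two maps. The method is the boundary argument of Adams and Spatzier \cite{AS90} and Adams \cite{Ad94}, which is also behind \cite[Theorem 5.1]{Ki11a} and \cite[Theorem 4.1]{HR13}. Here one weighted average replaces the maximality and quasi-normaliser arguments, and counting the edges at a vertex replaces amenability of the boundary action.

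Apart from standard measure theory and functional analysis, the only inputs are the existence of the Bass-Serre tree and the Markov-Kakutani theorem.

\section{Preliminaries}

\subsection{Baumslag-Solitar groups and their trees}

Let $2\leq|m|\leq n$. The \emph{Bass-Serre tree} $T$ of $\BS(m,n)$ has vertex set $V(T)=\BS(m,n)/\langle a\rangle$ and base vertex $o=\langle a\rangle$. Its oriented edges are the pairs $(go,gt^{-1}o)$ with $g\in\BS(m,n)$; see \cite{Se80}. There are $|m|$ edges leaving $o$ and $n$ edges entering $o$, and $a$ permutes each of these two families cyclically. We write $\partial T$ for the compact space of ends.

Every non-empty finite set of vertices has a \emph{centre}. Repeatedly remove the leaves of its convex hull until a vertex or an edge is left, and in the second case take the source of the edge. This construction commutes with orientation-preserving automorphisms.

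\begin{lemma}\label{lem:tree}
With this notation, the following hold.
\begin{enumerate}
\item\label{it:orb} For every vertex $v\neq o$ we have $|m|\leq|\langle a\rangle v|<\infty$, and $|\langle a\rangle t^{-1}o|=|m|$.
\item\label{it:meas} There is no $\BS(m,n)$-invariant probability measure on $\partial T$.
\item\label{it:mod} If $ga^rg^{-1}=a^s$ with $g\in\BS(m,n)$ and $r\neq0$, then $s/r\in(n/m)^{\ZZ}$.
\item\label{it:faith} If $|m|=n$, then $a^n$ acts trivially on $T$. If $|m|<n$, then $\BS(m,n)$ acts faithfully on $V(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:orb}) The neighbours of $o$ form two orbits, of sizes $|m|$ and $n$, the first being that of $t^{-1}o$. Any orbit other than $\{o\}$ lies in a finite sphere around $o$ and projects onto one of these two.

(\ref{it:meas}) Suppose there is one. Since the oriented edges form a single orbit, the set of ends ahead of an edge has a mass $c$ that does not depend on the edge. Summing over the edges at $o$ gives $1=|m|c+n(1-c)\geq2$, which is absurd.

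(\ref{it:mod}) The group acts on $\QQ$ by $a\cdot x=x+1$ and $t\cdot x=\frac nm x$. The slope $d$ of $g$ lies in $(n/m)^{\ZZ}$, and $ga^rg^{-1}$ is translation by $dr$. So $s=dr$.

(\ref{it:faith}) If $|m|=n$, then $\langle a^n\rangle$ is normal and fixes $o$, so it fixes all vertices. In general the kernel of the action is a normal subgroup of the form $\langle a^r\rangle$, so $ta^rt^{-1}=a^{\pm r}$. The action on $\QQ$ gives $rn/m=\pm r$, whence $r=0$ if $|m|<n$.
\end{proof}

\subsection{Relative profinite completions}

Let $T_i$ be the tree of $\Gamma_i$. Then $P=\prod_iV(T_i)$, and we again write $o$ for the base point. For $v=(v_1,\dots,v_k)\in P$ we have
\begin{equation}\label{eq:orbit}
|Av|=\prod_i|\langle a_i\rangle v_i| .
\end{equation}
By Lemma~\ref{lem:tree}(\ref{it:orb}), \emph{all $A$-orbits in $P$ are finite, and $o$ is the only fixed point of $A$.}

The group $\Sym(P)$ carries the topology of pointwise convergence. Thus a permutation belongs to $\ol\Gamma$ exactly when it agrees on each finite set with some element of $\Gamma$. In particular, the stabiliser of $o$ in $\ol\Gamma$ is the closure $\ol A$, which is abelian and has the same orbits as $A$. The same remarks apply to $\Lambda$, $B$ and $Q$.

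\subsection{The coupling of a stable orbit equivalence}\label{sec:coupling}

We recall the construction of the coupling (compare \cite[Section 3]{Fu99b}). Let the actions be as in Theorem~\ref{thm:A}. Stable orbit equivalence means that there is a Borel bijection $\theta:X_0\to Y_0$ between non-null subsets of $X$ and $Y$ which scales the measure by a constant and satisfies $\theta(\Gamma x\cap X_0)=\Lambda\theta(x)\cap Y_0$ for almost every $x\in X_0$. After removing null sets, we may assume that this holds everywhere, that the actions are everywhere free, and that $\Gamma X_0=X$ and $\Lambda Y_0=Y$. Put
\[
\Omega=\{(\gamma x,\lambda\theta(x))\mid\gamma\in\Gamma,\ \lambda\in\Lambda,\ x\in X_0\}\subset X\times Y,
\]
with $\Gamma$ acting on the first coordinate and $\Lambda$ on the second. The fibres of $\Omega\to X$ are the $\Lambda$-orbits, and the fibres of $\Omega\to Y$ are the $\Gamma$-orbits. Both actions are free and have Borel fundamental domains.

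Integrating the counting measures of the fibres against $\mu$ and against $\eta$ gives two $\sigma$-finite $\Gamma\times\Lambda$-invariant measures on $\Omega$. They are proportional on the graph of $\theta$, whose translates cover $\Omega$, so they are proportional. We equip $\Omega$ with either one. Aperiodicity of $A\acts X$ now reads as follows.
\begin{itemize}
\item[(E)] If $A_0\leq A$ has finite index, then each $A_0\times\Lambda$-invariant Borel subset of $\Omega$ is null or conull.
\end{itemize}
The situation is symmetric in $(\Gamma,A,X)$ and $(\Lambda,B,Y)$. As the groups are countable, we may discard an invariant null set and assume that equivariance identities hold everywhere.

\section{The completions as permutation groups}\label{sec:perm}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Composing $f$ with an element of $\Lambda$, we may assume that it matches the base points. Identify $P$ with $Q$ through $f$. We then have one set with two systems of coordinates, and one group $\ol\Gamma=\ol\Lambda$ in which $o$ has stabiliser $K=\ol A=\ol B$. In particular, $A$ and $B$ have the same orbits. Call $P_i=\Gamma_io$ and $Q_j=\Lambda_jo$ the \emph{axes} of the two systems.

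\medskip
\noindent\emph{Step 1: the two systems have the same axes.}
Fix $i$ and put $v=t_i^{-1}o$, so that $|Av|=|m_i|$. Choose $j$ such that $v$ and $o$ have different $j$-th $Q$-coordinates, and let $w\in Q_j\setminus\{o\}$ be the projection of $v$ to the axis $Q_j$.

An element of $B$ that fixes $v$ also fixes $w$, so the same is true of elements of $K$. Hence $w$ is fixed by all $a_r$ with $r\neq i$. By Lemma~\ref{lem:tree}(\ref{it:orb}), it follows that $w\in P_i$, and then that
\[
|Bw|=|Aw|\geq|m_i|=|Av|=|Bv| .
\]
If $v\neq w$, then formula \eqref{eq:orbit} for $B$ would give $|Bv|\geq2|Bw|$. So $v=w$, that is, $o$ and $v$ differ only in the $j$-th $Q$-coordinate.

Each $\gamma\in\Gamma_i$ agrees on $\{o,v\}$ with an element of $\Lambda$. So $\gamma o$ and $\gamma v$ also differ only in the $j$-th $Q$-coordinate. These pairs are the edges of the tree on $P_i$, which is connected, and therefore $P_i\subset Q_j$.

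By symmetry, every axis of the second system lies in an axis of the first. Distinct axes of one system meet only in $o$. Hence $k=l$ and $P_i=Q_{\sigma(i)}$ for some permutation $\sigma$.

\medskip
\noindent\emph{Step 2: equal axes have matching parameters.}
Let $Z=P_i=Q_{\sigma(i)}$ and drop the indices. Both $\BS(m,n)=\langle a,t\rangle$ and $\BS(p,q)=\langle b,u\rangle$ act on $Z$ as on the vertices of their trees. For $z\in Z$ we have $\langle a\rangle z=Kz=\langle b\rangle z$. Comparing the smallest orbits in $Z\setminus\{o\}$ gives $|m|=|p|$. Since $a$ and $b$ have the same orbits, they also have the same order as permutations of $Z$. By Lemma~\ref{lem:tree}(\ref{it:faith}), $|m|=n$ if and only if $|p|=q$, and in that case we are done.

Suppose that $|m|<n$ and $|p|<q$. The identity $tx^mt^{-1}=x^n$ holds on $Z$ for all $x\in A$. By continuity it holds for all $x\in K$, and in particular for $x=b$. Choose $\lambda\in\BS(p,q)$ with $\lambda o=to$. Then $\lambda^{-1}t$ lies in the abelian group $K$, so
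\[
\lambda b^m\lambda^{-1}=tb^mt^{-1}=b^n\quad\text{on }Z .
\]
By Lemma~\ref{lem:tree}(\ref{it:faith}), $\lambda b^m\lambda^{-1}=b^n$ holds in $\BS(p,q)$. By Lemma~\ref{lem:tree}(\ref{it:mod}), $n/m$ is a power of $q/p$. Symmetrically, $q/p$ is a power of $n/m$. Both have absolute value greater than $1$, so they are equal. As $|m|=|p|$ and $n,q>0$, we conclude that $(m,n)=(p,q)$.
\end{proof}

The next statement is not needed for Theorem~\ref{thm:A}. It recovers \cite[Theorem B]{HR13}.

\begin{corollary}\label{cor:top}
The topological groups $\ol\Gamma$ and $\ol\Lambda$ are isomorphic if and only if the conclusion of Theorem~\ref{thm:A} holds.
\end{corollary}

\begin{proof}
Let $\pi:\ol\Gamma\to\ol\Lambda$ be an isomorphism. A compact subgroup of either group has finite orbits in each tree, so it fixes their centres and hence a point of the product. As $\ol A$ is compact, we may conjugate and assume that $\pi(\ol A)\leq\ol B$. The compact group $\pi^{-1}(\ol B)$ contains $\ol A$, so the point it fixes is $o$. Thus $\pi(\ol A)=\ol B$, and Theorem~\ref{thm:B} applies to the bijection $\ol\Gamma/\ol A\to\ol\Lambda/\ol B$ induced by $\pi$. For the converse, the completion of a product is the product of the completions, and the completion of $\BS(\pm n,n)$ is the discrete group $\ZZ/n\ZZ*\ZZ$ for either sign.
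\end{proof}

\section{Conjugating the completions by means of aperiodicity}\label{sec:conj}

From now on, $\Omega$ is the coupling of Section~\ref{sec:coupling}.

\begin{proposition}\label{prop:conj}
Suppose that there are an $A$-invariant, $\Lambda$-equivariant Borel map $\varphi:\Omega\to Q$ and a $B$-invariant, $\Gamma$-equivariant Borel map $\psi:\Omega\to P$. Then some bijection $f:P\to Q$ satisfies $f\ol\Gamma f^{-1}=\ol\Lambda$.
\end{proposition}

\begin{proof}
For $\omega\in\Omega$, define $f_\omega:P\to Q$ and $g_\omega:Q\to P$ by
\[
f_\omega(\gamma A)=\varphi(\gamma^{-1}\omega),\qquad g_\omega(\lambda B)=\psi(\lambda^{-1}\omega).
\]
These maps are well defined, and for all $\gamma\in\Gamma$ and $\lambda\in\Lambda$,
\begin{equation}\label{eq:equiv}
f_{\gamma\lambda\omega}=\lambda f_\omega\gamma^{-1},\qquad g_{\gamma\lambda\omega}=\gamma g_\omega\lambda^{-1}.
\end{equation}
We show that $f=f_\omega$ works for almost every $\omega$.

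Put $h_\omega=g_\omega f_\omega$, so that $h_{\gamma\lambda\omega}=\gamma h_\omega\gamma^{-1}$. Choose $v\in P$ such that $E=\{\omega\mid h_\omega(o)=v\}$ is non-null. This set is invariant under $\Stab_A(v)\times\Lambda$, so it is conull by (E). For $\alpha\in A$, the set $\alpha E=\{\omega\mid h_\omega(o)=\alpha v\}$ is then conull too. So $A$ fixes $v$, which forces $v=o$. Consequently $h_\omega(\gamma o)=\gamma h_{\gamma^{-1}\omega}(o)=\gamma o$ for all $\gamma\in\Gamma$ and almost every $\omega$. By symmetry, $f_\omega$ and $g_\omega$ are mutually inverse bijections almost everywhere.

Now let $F\subset P$ be finite. Its pointwise stabiliser $A_0$ in $A$ has finite index. By \eqref{eq:equiv}, the $\Lambda$-orbit of $f_\omega|_F\in Q^F$ is an $A_0\times\Lambda$-invariant function of $\omega$. This function takes countably many values, so by (E) it is essentially constant. Hence, for almost every $\omega$, all finite $F$ and all $\gamma\in\Gamma$,
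\[
(f_\omega\gamma)|_F=f_{\gamma^{-1}\omega}|_F\in\Lambda\cdot(f_\omega|_F).
\]
This says that $f_\omega\gamma f_\omega^{-1}$ agrees on each finite subset of $Q$ with an element of $\Lambda$. Therefore $f_\omega\ol\Gamma f_\omega^{-1}\subset\ol\Lambda$. The same argument for $g_\omega$ gives the opposite inclusion.
\end{proof}

\section{Equivariant maps to trees and the rigidity theorem}\label{sec:rig}

We use the Markov-Kakutani theorem: commuting continuous affine self-maps of a non-empty compact convex subset of a Hausdorff locally convex space have a common fixed point.

\begin{proposition}\label{prop:vertex}
Let $T$ be the tree of a factor $\Lambda_j$, on which $\Lambda$ acts through that factor. There is an $A$-invariant, $\Lambda$-equivariant Borel map $\Omega\to V(T)$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the set of $\Lambda$-equivariant Borel maps $\Omega\to\Prob(\partial T)$, modulo null sets. It is non-empty because $\Lambda$ acts freely with a Borel fundamental domain. It is a convex weak$^*$-closed subset of the unit ball of $L^1(\Omega,C(\partial T))^*$, hence compact. The abelian group $A$ acts on $\mathcal C$ by precomposition, through continuous affine maps. So there is an $A$-invariant element $\omega\mapsto\xi_\omega$ of $\mathcal C$.

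Since the $A$-orbits in $P$ are finite, there is an $A$-invariant probability measure $\kappa$ on $P$ that gives positive mass to every point. Put
\[
\zeta_\omega=\sum_{\gamma A\in P}\kappa(\gamma A)\,\xi_{\gamma^{-1}\omega}.
\]
Then $\zeta\in\mathcal C$. Replacing $\omega$ by $\gamma_0\omega$, with $\gamma_0\in\Gamma$, only replaces the weights $\kappa(\gamma A)$ by $\kappa(\gamma_0\gamma A)$. So $\zeta$ is $A$-invariant, and the support $S_\omega$ of $\zeta_\omega$ is invariant under all of $\Gamma$.

The Borel set $\{\omega\mid|S_\omega|\leq2\}$ is $\Gamma\times\Lambda$-invariant, hence null or conull. If it were conull, the uniform measure on $S_\omega$ would define a $\Lambda$-equivariant map $Y=\Omega/\Gamma\to\Prob(\partial T)$. Its integral against $\eta$ would be a $\Lambda$-invariant probability measure, contradicting Lemma~\ref{lem:tree}(\ref{it:meas}). So $|S_\omega|\geq3$ almost everywhere.

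It follows that $\zeta_\omega^{\otimes3}$ gives positive mass to the set of triples of pairwise distinct ends. Each such triple has a median vertex. Pushing forward by the median gives a non-zero finite measure on $V(T)$, whose atoms of largest mass form a non-empty finite set. Send $\omega$ to the centre of this set. This vertex is a Borel, $\Lambda$-equivariant function of $\zeta_\omega$, so the resulting map has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Form the coupling $\Omega$ of the given stable orbit equivalence. The maps provided by Proposition~\ref{prop:vertex} for $j=1,\dots,l$ are the coordinates of an $A$-invariant, $\Lambda$-equivariant map $\varphi:\Omega\to Q$. Exchanging the roles of the two actions gives a $B$-invariant, $\Gamma$-equivariant map $\psi:\Omega\to P$. By Proposition~\ref{prop:conj}, some bijection $P\to Q$ conjugates $\ol\Gamma$ to $\ol\Lambda$. Theorem~\ref{thm:B} now gives the conclusion.
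\end{proof}

\end{document}
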